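\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Scr}{\mathsf{Scr}}
\DeclareMathOperator{\anti}{\mathsf{s}}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\newcommand{\defterm}[1]{\textbf{\boldmath#1}}
\newcommand{\cA}{\mathrm{A}}\newcommand{\cB}{\mathrm{B}}\newcommand{\cN}{\mathrm{N}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bK}{\mathbf{K}}\newcommand{\bL}{\mathbf{L}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\GP}{\mathbf{GP}}\newcommand{\OGP}{\mathbf{OGP}}
\newcommand{\pp}{\mathfrak{p}}\newcommand{\qq}{\mathfrak{q}}\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ar}{\mathcal{A}}\newcommand{\EE}{\mathcal{E}}\newcommand{\GG}{\mathcal{G}}
\newcommand{\sm}{\setminus}\newcommand{\x}{\times}
\newcommand{\exend}{\hfill$\blacktriangleleft$}

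\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Antipodes of Hopf classes of ordered simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castillo, Martin and Samper conjectured that the Hopf monoid of prefix-pure ordered simplicial complexes has a multiplicity-free antipode. We prove the conjecture, with no purity hypothesis, by giving an explicit formula in which each summand is a signed basis element and no basis element is repeated. The same formula holds for ordered extended generalized permutohedra, where it can be read off from a graph. We then determine how far multiplicity-freeness extends. We characterize the linearized Hopf monoids that can replace the monoid of linear orders, and the simplicial arrangements that can replace the braid arrangement. For a finite Coxeter group with $d$ components of type $D$ or $E$, the largest absolute value of a coefficient is exactly $2^d$.
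\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background: Antipodes in combinatorial Hopf theory}
A Hopf monoid records how labeled combinatorial objects are merged and broken apart \cite{AgMa}. When it is connected, its antipode is given by Takeuchi's formula
\begin{equation}\label{Takeuchi}
\anti=\sum_{\cA}(-1)^{|\cA|}\mu_\cA\circ\Delta_\cA,
\end{equation}
where $\cA$ runs over the set compositions of the ground set. Many of these terms usually cancel, and the problem is to identify what remains. We call a formula \defterm{cancellation-free} if no basis element occurs in it twice, and we call an antipode \defterm{multiplicity-free} if all its coefficients in the given basis lie in $\{0,1,-1\}$.

Two results are basic here. Aguiar and Ardila \cite{AA} showed that the antipode of a generalized permutohedron is the signed sum of its faces. Benedetti and Bergeron \cite{BB} showed that the antipode of the Hadamard product $\bL\x\bH$ is multiplicity-free whenever $\bH$ is linearized, where $\bL$ is the Hopf monoid of linear orders under concatenation.

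\subsection{Ordered simplicial complexes}
Castillo, Martin and Samper \cite{CMS} extended the Hopf theory of matroids to simplicial complexes with a linear order on the ground set. Their \emph{Hopf classes} are the families of ordered complexes closed under join and under restriction and contraction of initial segments. Each Hopf class spans a Hopf monoid. Ordered matroids form a Hopf class, and shifted complexes and broken-circuit complexes generate others. All three lie in the Hopf class of \emph{prefix-pure} complexes, whose restrictions to initial segments are pure.

The antipode is computed in \cite[Thms.~1.4 and~1.5]{CMS} for facet-initial complexes and for ordered extended generalized permutohedra. It is multiplicity-free in both cases, and \cite[Conj.~1.6]{CMS} asserts that the same holds for all prefix-pure complexes. Our main result proves this and identifies every term.

\begin{theorem}(Theorem~\ref{thm:main} + Corollary~\ref{cor:conj})
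Let $(w,\Gamma)$ be any ordered simplicial complex, pure or not. Then
\[
\anti(w\otimes\Gamma)=\sum_{\cA\text{ critical}}(-1)^{|\cA|}\sum_{D^-(\cA)\subseteq\Des(u)\subseteq D^+(\cA)}u\otimes\Re_\cA(\Gamma),
\]
and no basis element occurs twice. In particular, the antipode of every Hopf class is multiplicity-free.
\end{theorem}

Here $u$ is a linear order, $\cA$ is a set composition into intervals of $w$, and $\Re_\cA(\Gamma)$ is the join of the minors of $\Gamma$ on the blocks of $\cA$. Criticality is a condition on the first block and on pairs of consecutive blocks. The same pairs determine the sets $D^\pm(\cA)$; see Definition~\ref{def:critical}.

The closest earlier argument is that of Benedetti and Bergeron \cite[\S2]{BB}. They showed that the set compositions contributing to one coefficient have a finest member, and that the minimal obstructions to coarsening it are intervals. We follow that plan. Their theorem does not cover Hopf classes, in which the contraction of a complex depends on the linear order. The rule by which we select the surviving composition is the one that defines Anick's chains \cite{Anick}.

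\subsection{Polyhedra}
In the formula of \cite{CMS} for the Hopf monoid $\OGP^+$ of ordered extended generalized permutohedra, some coefficients are Euler characteristics of \emph{Scrope complexes}. These are computed recursively and may vanish. Our formula has no vanishing summands, and it depends on very little of the polyhedron.

\begin{theorem}(Theorem~\ref{thm:OGP} + Corollary~\ref{cor:special})
The formula above also holds in $\OGP^+$. The critical compositions for $w\otimes\pp$ and the sets $D^\pm(\cA)$ are determined explicitly by the graph of edge directions of $\pp$ at the vertex selected by $w$.
\end{theorem}

For a matroid polytope one can use the fundamental graph of the lexicographically first basis, and for a graphical zonotope the underlying graph. These two families, together with nestohedra, were left open in \cite[\S8 and \S9, Question~3]{CMS}.

\subsection{The limits of multiplicity-freeness}
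Ordered generalized permutohedra are built from two ingredients: the dual $\bL^*$ of $\bL$, and the braid arrangement. We determine when each can be replaced.

\begin{theorem}(Theorem~\ref{thm:Hadamard})
Let $\bK$ be a linearized Hopf monoid with finite-dimensional components. The antipode of $\bK^*\x\bH$ is multiplicity-free for every linearized $\bH$ if and only if no two basis elements of $\bK$ on disjoint nonempty sets commute. The same holds for $\bK\x\bH$.
\end{theorem}

The case $\bK=\bL$ of the last assertion is the theorem of \cite{BB}. Taking $\bK$ to be the Hopf monoid of set compositions answers \cite[\S9, Question~5]{CMS}.

\begin{theorem}(Theorem~\ref{thm:arr})
The analogue of the antipode of ordered generalized permutohedra for a simplicial arrangement is multiplicity-free if and only if the Coxeter graph of every chamber is a disjoint union of paths. For the arrangement of a finite Coxeter group, the largest absolute value of a coefficient is $2^d$, where $d$ is the number of irreducible components of type $D_n$ ($n\geq4$) or $E_n$.
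\end{theorem}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:tilings} evaluates the alternating sum on which everything else rests. Sections~\ref{sec:main} and~\ref{sec:OGP} contain the antipode formulas for complexes and for polyhedra. Sections~\ref{sec:Hadamard} and~\ref{sec:arr} treat Hadamard products and arrangements, and Section~\ref{sec:open} lists what we leave unsettled.

\section{Background and notation}\label{sec:background}

All Hopf monoids are connected and are defined over a field of characteristic zero. Our general references are \cite{AA,AgMa}. We write $[\![\mathsf{P}]\!]$ for $1$ or $0$ according as the statement $\mathsf{P}$ is true or false.

\subsection{Set compositions and linear orders}
To compute $\anti(w\otimes x)$, we relabel the ground set so that $w$ is the usual order on $[n]$, with $n\geq1$. An \defterm{interval} is a set $(a,b]=\{a+1,\dots,b\}$ with $0\leq a\leq b\leq n$. A set composition $\cA$ is \defterm{natural} if it has the form
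\begin{equation}\label{natural}
\cA=(a_0,a_1]\,\big|\,(a_1,a_2]\,\big|\cdots\big|\,(a_{k-1},a_k],\qquad 0=a_0<a_1<\dots<a_k=n.
\end{equation}
Then $|\cA|=k$, and the \defterm{separators} of $\cA$ are the elements of $\sep(\cA)=\{a_1,\dots,a_{k-1}\}$. For a linear order $u$ on $[n]$, put
\[\Des(u)=\{i\in[n-1]:\ i+1\text{ precedes }i\text{ in }u\}.\]
This is the set denoted $\Des(u^{-1}w)$ in \cite{CMS}. The order $u$ is a shuffle of the increasing orders on the blocks of $\cA$ exactly when $\Des(u)\subseteq\sep(\cA)$.

\subsection{Ordered complexes}\label{sec:complexes}
Simplicial complexes are nonvoid, and elements of the ground set need not be faces. The lexicographically first facet $B$ of an ordered complex $\Gamma$ is found greedily: scan the ground set in order, and keep each element that forms a face with those already kept. For an interval $K=(a,b]$, the \defterm{interval minor} is
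\begin{equation}\label{minor}
\Gamma(K)=\Gamma(a,b]=\{\sigma\subseteq K:\ (B\cap[a])\cup\sigma\in\Gamma\}.
\end{equation}

The Hopf operations of \cite[\S3]{CMS} are as follows. The product of $w_1\otimes\Gamma_1$ and $w_2\otimes\Gamma_2$ is $\sum_u u\otimes(\Gamma_1*\Gamma_2)$, where $u$ ranges over the shuffles of $w_1$ and $w_2$, and $*$ is the join. The coproduct $\Delta_{S,T}(w\otimes\Gamma)$ is zero unless $S$ is an initial segment, and then it is $(w|_S\otimes\Gamma(S))\otimes(w|_T\otimes\Gamma(T))$. The verification of the Hopf axioms in \cite[\S3.3]{CMS} does not use purity. Thus all ordered complexes span a Hopf monoid, and the Hopf classes span Hopf submonoids of it.

\subsection{Generalized permutohedra}\label{sec:gp}
An \defterm{extended generalized permutohedron} is a polyhedron whose normal fan coarsens a convex subfan of the braid fan. These polyhedra span the Hopf monoid $\GP^+$ of \cite[\S1.4]{AA}, whose product is the Cartesian product. The Hopf monoid $\OGP^+\subseteq\bL^*\x\GP^+$ of \cite[\S4]{CMS} is spanned by the tensors $w\otimes\pp$ for which every functional $\mathbf 1_{[a]}=x_1+\dots+x_a$ is bounded above on $\pp$.

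These functionals attain their maxima simultaneously at one vertex $v$ of $\pp$. The face maximizing both $\mathbf 1_{[a]}$ and $\mathbf 1_{[b]}$ is a Cartesian product of polyhedra with coordinates $(0,a]$, $(a,b]$ and $(b,n]$. Its middle factor is the \defterm{interval minor} $\pp(a,b]$. The Hopf operations have the same description as for complexes, with $*$ now meaning Cartesian product.

\section{Tilings and Scrope complexes}\label{sec:tilings}

Fix a set $P\subseteq\{0,1,\dots,n\}$ containing $0$ and $n$. Let $0^+$ be its least positive element, and let $p^-$ be the predecessor in $P$ of a positive $p\in P$. A \defterm{$P$-interval} is an interval $(a,b]$ with $a<b$ in $P$. A family $\GG$ of $P$-intervals is \defterm{hereditary} if every $P$-interval contained in a member of $\GG$ belongs to $\GG$.

A \defterm{tiling} is a natural composition \eqref{natural} with all blocks in $\GG$. It is \defterm{critical} if $a_1=0^+$ and
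\begin{equation}\label{crit-tiling}
(a_{j-1},a_{j+1}^-]\in\GG\quad\text{and}\quad(a_{j-1},a_{j+1}]\notin\GG\qquad\text{for }0<j<k.
\end{equation}
For $a\in P$, define
\[f(a)=\min\{b\in P:\ b>a,\ (a,b]\notin\GG\},\]
with $\min\emptyset=\infty$ and $f(\infty)=\infty$. Let $O(a)=\{a,f(a),f(f(a)),\dots\}$.

\begin{lemma}\label{lem:tiling}
Let $\GG$ be hereditary, and let $c(\GG)=\sum_\cA(-1)^{|\cA|}$, summed over all tilings.
\begin{enumerate}
\item We have $c(\GG)=[\![n\in O(0)]\!]-[\![n\in O(0^+)]\!]$. In particular, $|c(\GG)|\leq1$.
\item There is at most one critical tiling. If $\cA$ is critical then $c(\GG)=(-1)^{|\cA|}$, and if no tiling is critical then $c(\GG)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By heredity, $f$ is weakly increasing, and a $P$-interval $(a,b]$ lies in $\GG$ if and only if $b<f(a)$.

(1) For $a\in P$, let $c_a$ be the signed count of tilings of $(a,n]$, so that $c_n=1$. Put $s_a=\sum_{b\geq a}c_b$ and $s_\infty=0$. For $a<n$, removing the first block of a tiling gives $c_a=-\sum_{a<b<f(a)}c_b$, that is, $s_a=s_{f(a)}$. Since $s_n=1$, it follows that $s_a=[\![n\in O(a)]\!]$. Finally, $c(\GG)=c_0=s_0-s_{0^+}$.

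(2) Define $b_0=0$, $b_1=0^+$ and $b_{j+1}=f(b_{j-1})$. This sequence is weakly increasing, because $b_0\leq b_1\leq b_2$ and $f$ is weakly increasing. Each of the two orbits passes through $n$ at most once. By (1), therefore, $c(\GG)\neq0$ if and only if there is exactly one index $k$ with $b_k=n$, and in that case $c(\GG)=(-1)^k$.

Condition \eqref{crit-tiling} says that $a_{j+1}=f(a_{j-1})$. So a critical tiling with $k$ blocks has $a_j=b_j$ for all $j\leq k$, which proves uniqueness. Its last block lies in $\GG$, so $b_{k-1}<b_k=n<f(b_{k-1})=b_{k+1}$. Hence $c(\GG)=(-1)^k$.

Conversely, suppose that $k$ is the only index with $b_k=n$. If $b_j=b_{j+1}$ for some $j\leq k$, then $b_{j+2t}=b_{j+2t+1}$ for all $t\geq0$, and the value $n$ occurs twice. Thus $b_0<\dots<b_{k+1}$. For $j<k$ we get $b_j<b_{j+1}<f(b_j)$, so $(b_j,b_{j+1}]\in\GG$. These intervals form a critical tiling.
\end{proof}

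\begin{remark}
Lemma~\ref{lem:tiling} is essentially known in other languages. Critical tilings are Anick chains \cite{Anick}, with the intervals outside $\GG$ as the obstructions. Closely related statements concern lattices generated by intervals \cite{Greene,BW} and lexicographic Morse functions \cite{BH}. The bound $|c(\GG)|\leq1$ also underlies \cite[\S2]{BB} and \cite[\S7.1]{CMS}.
\end{remark}

Let $n\geq2$, and let $\mathbf z=((x_1,y_1),\dots,(x_r,y_r))$ with $1\leq x_i<y_i\leq n$. The \defterm{Scrope complex} $\Scr(n,\mathbf z)$ is generated by the sets $[n-1]\sm\{x_i,\dots,y_i-1\}$. Its Euler characteristic is the subject of \cite[\S9, Question~1]{CMS}.

\begin{corollary}\label{cor:scrope}
Put $f(a)=\min\{y_i:\ x_i>a\}$. Then
\[\tilde\chi(\Scr(n,\mathbf z))=[\![n\in O(1)]\!]-[\![n\in O(0)]\!].\]
\end{corollary}

\begin{proof}
Take $P=\{0,\dots,n\}$, and let $\GG$ consist of the nonempty intervals containing no pair $\{x_i,y_i\}$. The associated function is $f$. The set $\sep(\cA)$ is a face of $\Scr(n,\mathbf z)$ exactly when $\cA$ is not a tiling, and its dimension is $|\cA|-2$. The sum of $(-1)^{|\cA|}$ over all natural compositions is zero, so $\tilde\chi=-c(\GG)$.
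\end{proof}

\section{The antipode of a Hopf class}\label{sec:main}

\subsection{Interval minors}
We treat complexes and polyhedra together. For an interval $J$, let $X(J)$ be either the set of all simplicial complexes on $J$, or the set of polyhedra $\pp$ with coordinates $J$ such that $w|_J\otimes\pp\in\OGP^+$. In both cases $*$ is associative, and $X(\emptyset)$ consists of its identity element. Moreover:
\begin{enumerate}
\item[(I1)] If $x\in X(J)$ and $K'\subseteq K\subseteq J$ are intervals, then $x(J)=x$ and $x(K)(K')=x(K')$.
\item[(I2)] If $J=(a,b]$, $J'=(b,c]$, $x\in X(J)$ and $x'\in X(J')$, then
\[(x*x')(K)=x(K\cap J)*x'(K\cap J')\]
for every interval $K\subseteq(a,c]$.
\end{enumerate}
For complexes, these follow from \eqref{minor}: the greedy facet of $\Gamma(K)$ is $B\cap K$, and the greedy facet of a join is the union of the greedy facets. For polyhedra, they are the coassociativity and compatibility axioms of $\GP^+$. We use no other properties of $X$ in this section.

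Let $x\in X([n])$, and let $\cA=A_1|\cdots|A_k$ be natural. As in \cite{CMS}, the \defterm{reassembly} of $x$ is $\Re_\cA(x)=x(A_1)*\dots*x(A_k)$. Since $\Delta_\cA(w\otimes x)=0$ when $\cA$ is not natural, \eqref{Takeuchi} becomes
\begin{equation}\label{start}
\anti(w\otimes x)=\sum_{\cA\text{ natural}}(-1)^{|\cA|}\sum_{\Des(u)\subseteq\sep(\cA)}u\otimes\Re_\cA(x).
\end{equation}

For $a\leq b\leq c$, we say that $x$ \defterm{splits at $(a,b,c)$} if
\[x(a,c]=x(a,b]*x(b,c].\]
By (I1), this depends only on $x(a,c]$. By (I2), it holds as soon as $x(a,c]$ is any product of an element of $X(a,b]$ and an element of $X(b,c]$.

\begin{lemma}\label{lem:split}
Let $x,y\in X([n])$, and let $\cA$ be natural.
\begin{enumerate}
\item If $y$ splits at $(0,p,n)$, then it splits at $(a,p,c)$ whenever $a\leq p\leq c$.
\item We have $y=\Re_\cA(x)$ if and only if $y$ splits at $(0,p,n)$ for every $p\in\sep(\cA)$ and $y(K)=x(K)$ for every block $K$ of $\cA$.
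\item Suppose that $y=\Re_\cA(x)$, that $(a,c]$ is a block of $\cA$, and that $a\leq p\leq c$. Then $y$ splits at $(0,p,n)$ if and only if $x$ splits at $(a,p,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the minor on $(a,c]$ of both sides of $y=y(0,p]*y(p,n]$, using (I1) and (I2).

(2) If $y=\Re_\cA(x)$, then associativity gives the splittings and (I2) gives $y(K)=x(K)$. Conversely, by (1), $y$ splits at $(a_{j-1},a_j,n)$ for each $j$. Splitting off the blocks one at a time gives $y=\Re_\cA(y)=\Re_\cA(x)$.

(3) The forward direction follows from (1) and the equality $y(a,c]=x(a,c]$. For the converse, substitute $x(a,p]*x(p,c]$ for the factor $x(a,c]$ of $\Re_\cA(x)$.
\end{proof}

\subsection{The antipode calculation}
\begin{definition}\label{def:critical}
Let $x\in X([n])$, and let $\cA$ be as in \eqref{natural}. For $0\leq j<k$, let $p_j$ be the largest $p$ with $a_j\leq p<a_{j+1}$ such that $x$ splits at $(a_j,p,a_{j+1})$. It exists because $p=a_j$ qualifies. A separator $a_j$ is
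\begin{itemize}
\item \defterm{free} if $p_j=a_j$ and $x$ does not split at $(a_{j-1},a_j,a_{j+1})$;
\item \defterm{descending} if $p_j=a_j$ and $x$ splits at $(a_{j-1},a_j,a_{j+1})$;
\item \defterm{ascending} if $p_j>a_j$ and $x$ splits at $(a_{j-1},a_j,p_j)$ but not at $(a_{j-1},a_j,a_{j+1})$.
\end{itemize}
We call $\cA$ \defterm{critical for $x$} if $p_0=0$ and every separator is of one of these three types. In that case $D^-(\cA)$ is the set of descending separators, and $D^+(\cA)$ is the set of separators that are descending or free.
\end{definition}

\begin{theorem}\label{thm:main}
Let $w\otimes x$ be an ordered simplicial complex or a basis element of $\OGP^+$. Then
\begin{equation}\label{main-formula}
\anti(w\otimes x)=\sum_{\cA\text{ critical for }x}(-1)^{|\cA|}\sum_{D^-(\cA)\subseteq\Des(u)\subseteq D^+(\cA)}u\otimes\Re_\cA(x),
\end{equation}
and distinct pairs $(\cA,u)$ in this sum give distinct basis elements.
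\end{theorem}

\begin{proof}
Fix a linear order $u$ and an element $y\in X([n])$. Define
\begin{align*}
P&=\{p:\ y\text{ splits at }(0,p,n)\},\\
\GG&=\{P\text{-intervals }(a,b]:\ x(a,b]=y(a,b],\text{ and no }i\in\Des(u)\text{ satisfies }a<i<b\}.
\end{align*}
The set $P$ contains $0$ and $n$, and $\GG$ is hereditary by (I1). By Lemma~\ref{lem:split}(2), a natural composition $\cA$ is a tiling if and only if
\begin{equation}\label{contributes}
\Re_\cA(x)=y\quad\text{and}\quad\Des(u)\subseteq\sep(\cA).
\end{equation}
So the coefficient of $u\otimes y$ in \eqref{start} is $c(\GG)$. By Lemma~\ref{lem:tiling}(2), it remains to prove the following claim: a composition satisfying \eqref{contributes} is a critical tiling if and only if it is critical for $x$ and $D^-(\cA)\subseteq\Des(u)\subseteq D^+(\cA)$.

Assume \eqref{contributes}. Lemma~\ref{lem:split}(3) gives $a_{j+1}^-=p_j$ for all $j$. In particular, $a_1=0^+$ if and only if $p_0=0$. Now let $0<j<k$, and let $p\in P$ satisfy $a_j<p\leq a_{j+1}$. By (I1) and (I2),
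\[y(a_{j-1},p]=x(a_{j-1},a_j]*x(a_j,p].\]
Also, $a_j$ is the only possible element of $\Des(u)$ strictly between $a_{j-1}$ and $p$. Therefore
\begin{equation}\label{two-blocks}
(a_{j-1},p]\in\GG\quad\iff\quad x\text{ splits at }(a_{j-1},a_j,p)\ \text{ and }\ a_j\notin\Des(u).
\end{equation}
We use this to translate \eqref{crit-tiling} at the index $j$.

Suppose first that $p_j=a_j$. The first condition of \eqref{crit-tiling} holds automatically, since $\cA$ is a tiling. By \eqref{two-blocks}, the second holds if and only if either $a_j$ is free, or $a_j$ is descending and lies in $\Des(u)$.

Suppose instead that $p_j>a_j$. The first condition says that $x$ splits at $(a_{j-1},a_j,p_j)$ and that $a_j\notin\Des(u)$. Given this, the second says that $x$ does not split at $(a_{j-1},a_j,a_{j+1})$. So both hold if and only if $a_j$ is ascending and does not lie in $\Des(u)$. This proves the claim.
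\end{proof}

\begin{corollary}\label{cor:conj}
The Hopf monoid of every Hopf class has a multiplicity-free antipode. In particular, \cite[Conj.~1.6]{CMS} is true.
\end{corollary}

The proof also evaluates any single coefficient directly, by Lemma~\ref{lem:tiling}(1) applied to the family $\GG$ above.

\begin{example}
The complex $\Gamma=\langle13,14,23\rangle$ on $[4]$ is prefix-pure. It has five critical compositions.
\[
\begin{array}{c|c|c|c|c}
\cA&D^-(\cA)&D^+(\cA)&\Re_\cA(\Gamma)&\text{number of terms}\\ \hline
1234&\emptyset&\emptyset&\Gamma&1\\
12|34&\emptyset&\{2\}&\langle13,14,23,24\rangle&6\\
12|3|4&\{2\}&\{2,3\}&\langle13,23\rangle&8\\
1|2|34&\{2\}&\{1,2\}&\langle13,14\rangle&8\\
1|2|3|4&\{2\}&\{1,2,3\}&\langle13\rangle&12
\end{array}
\]
Neither formula of \cite{CMS} applies here. The complex is not facet-initial, because $12\notin\Gamma$. It is not an unbounded matroid either, because its second reassembly is not a subcomplex of it.\exend
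\end{example}

\begin{example}
Let $\Gamma=\langle1,3\rangle$ on $[3]$. The critical compositions are $123$, $1|23$ and $1|2|3$. The second has an ascending separator, and the third has two descending separators. Hence
\[\anti(123\otimes\Gamma)=-123\otimes\Gamma+123\otimes\langle1\rangle-321\otimes\langle1\rangle.\]
So one complex can occur with both signs.\exend
\end{example}

\section{The antipode in \texorpdfstring{$\OGP^+$}{OGP+}}\label{sec:OGP}

Let $w\otimes\pp$ be a basis element of $\OGP^+$, and let $v$ be the vertex of \S\ref{sec:gp}. Since $v$ maximizes every $\mathbf 1_{[a]}$, each edge of $\pp$ at $v$, bounded or not, leaves $v$ in a direction $\ee_j-\ee_i$ with $i<j$. A \defterm{tangent graph} is a graph $G$ on $[n]$ such that the vectors $\ee_j-\ee_i$, for edges $ij$ of $G$ with $i<j$, generate the tangent cone of $\pp$ at $v$. For example, the edge directions at $v$ define one.

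For a face $\qq$ containing $v$, let $G_\qq$ be the set of edges of $G$ whose vectors lie in the tangent cone of $\qq$ at $v$. These vectors generate that cone, so $G_\qq$ determines $\qq$.

\begin{theorem}\label{thm:OGP}
Let $G$ be a tangent graph of $w\otimes\pp$.
\begin{enumerate}
\item The reassembly $\Re_\cA(\pp)$ is the face $\qq\ni v$ for which $G_\qq$ consists of the edges of $G$ lying inside blocks of $\cA$.
\item The polyhedron $\pp$ splits at $(a,b,c)$ if and only if no edge of $G$ joins $(a,b]$ to $(b,c]$. Thus the index set of \eqref{main-formula} depends only on $G$.
\item The coefficient of $u\otimes\qq$ in $\anti(w\otimes\pp)$ is zero unless $\qq$ is a face containing $v$. For such a face it is $[\![n\in O(0)]\!]-[\![n\in O(0^+)]\!]$, computed from the following data. The set $P$ consists of those $p$ such that no edge of $G_\qq$ joins $(0,p]$ to $(p,n]$. The family $\GG$ consists of the $P$-intervals that contain no edge of $G\sm G_\qq$ and no pair $\{i,i+1\}$ with $i\in\Des(u)$.
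\end{enumerate}
\end{theorem}

\begin{proof}
(1) The reassembly is the face maximizing $\mathbf 1_{[p]}$ for all $p\in\sep(\cA)$. These functionals all vanish on $\ee_j-\ee_i$ exactly when $i$ and $j$ lie in the same block.

(2) Let $\cA$ have blocks $(0,a]$, $(a,c]$, $(c,n]$, omitting empty ones, and let $\cB$ be obtained by also cutting at $b$. A nonempty Cartesian product determines its factors. So $\pp$ splits at $(a,b,c)$ if and only if $\Re_\cA(\pp)=\Re_\cB(\pp)$. Now apply (1).

(3) By (1), the compositions contributing $u\otimes\qq$ to \eqref{start} are exactly the tilings for these data. Apply Lemma~\ref{lem:tiling}(1).
\end{proof}

\begin{corollary}\label{cor:special}
In each of the following cases, the antipode is given by \eqref{main-formula} and Theorem~\ref{thm:OGP} with the indicated graph $G$.
\begin{enumerate}
\item For the base polytope of a matroid with lexicographically first basis $B$, join $i\in B$ to $j\notin B$ whenever $B\sm\{i\}\cup\{j\}$ is a basis.
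\item For a Minkowski sum of coordinate simplices $\operatorname{conv}\{\ee_h:h\in H\}$, such as a nestohedron, join $\min H$ to every other element of $H$, for each summand.
\item For the zonotope of a graph, take that graph.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), the vertex $v$ is the indicator vector of $B$. Every edge at $v$ comes from a basis exchange \cite[Thm.~4.1]{GGMS}, and every exchange gives a vector in the tangent cone. In (2), $v$ is the sum of the vertices $\ee_{\min H}$, and the tangent cone at $v$ is the sum of the tangent cones of the summands. Case (3) is a special case of (2).
\end{proof}

\section{Hadamard products}\label{sec:Hadamard}

As in \cite{BB}, a Hopf monoid with a basis is \defterm{linearized} if the product of two basis elements is a basis element, and each $\Delta_{S,T}$ sends a basis element either to zero or to a tensor of basis elements. Examples are $\bL$, $\GP^+$, and the Hopf monoid $\bG$ of graphs under disjoint union and induced subgraphs. We write products by juxtaposition. We call a linearized Hopf monoid \defterm{commutation-free} if $ab\neq ba$ for all basis elements $a,b$ on disjoint nonempty sets.

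Put $T_\cA=\mu_\cA\Delta_\cA$. We need two standard consequences of the Hopf axioms. First, $\Delta_\cA\mu_\cA$ is the identity, so $T_\cA$ fixes a basis element exactly when that element is a product of basis elements along $\cA$. Second, if $\cA$ and $\cB$ have a common refinement, then $T_\cA T_\cB=T_{\cA\vee\cB}$, where $\cA\vee\cB$ is the coarsest one.

\begin{proposition}\label{prop:free}
A commutation-free linearized Hopf monoid has a multiplicity-free antipode.
\end{proposition}

\begin{proof}
Fix basis elements $x,y$ on a nonempty set $I$. Let $\mathcal P$ be the family of sets $S\subseteq I$ such that $y=ab$ for some basis elements $a$ on $S$ and $b$ on $I\sm S$. We first show that $\mathcal P$ is a chain.

Suppose that $y=ab=cd$, with $a$ on $S$ and $c$ on $T$. Applying $\Delta_{T,I\sm T}$ and using compatibility gives $c=a_1b_1$ and $d=a_2b_2$. Here $a_1,a_2,b_1,b_2$ are basis elements on $S\cap T$, $S\sm T$, $T\sm S$ and $I\sm(S\cup T)$ respectively. Applying $\Delta_{S,I\sm S}$ to $y=(a_1b_1)(a_2b_2)$ then gives $a=a_1a_2$ and $b=b_1b_2$. Thus
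\[a_1(a_2b_1)b_2=a_1(b_1a_2)b_2.\]
Product maps are injective, so $a_2b_1=b_1a_2$. Hence $S\sm T$ or $T\sm S$ is empty.

We may therefore label $I=[n]$ so that $\mathcal P=\{[p]:p\in P\}$ for some $P$. Let $\cN$ be the natural composition with separators $P\sm\{0,n\}$. Each two-block coarsening of $\cN$ fixes $y$, and hence $T_\cA y=y$ for every coarsening $\cA$ of $\cN$, including $\cN$ itself. If $T_\cA x=y$, then $\cA$ coarsens $\cN$, and
\[T_\cN x=T_\cN T_\cA x=y.\]
So if $\Delta_\cN x=0$, the coefficient of $y$ in $\anti(x)$ is zero.

Otherwise, let $z\in\{x,y\}$, and let $\cA$ coarsen $\cN$. By coassociativity, $\Delta_\cA z$ is a nonzero tensor of basis elements, and its factor $z(K)$ on a block $K$ depends only on $K$. Moreover, $z(K)$ determines $z(K')$ for every $P$-interval $K'\subseteq K$. So the $P$-intervals $K$ with $x(K)=y(K)$ form a hereditary family $\GG$. Since $T_\cA y=y$, we have $T_\cA x=y$ if and only if $\Delta_\cA x=\Delta_\cA y$, that is, if and only if $\cA$ is a tiling. The coefficient is therefore $c(\GG)$, and Lemma~\ref{lem:tiling} applies.
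\end{proof}

\begin{theorem}\label{thm:Hadamard}
Let $\bK$ be a linearized Hopf monoid with finite-dimensional components, and give $\bK^*$ the dual basis. The following are equivalent.
\begin{enumerate}
\item $\bK$ is commutation-free.
\item The antipode of $\bK\x\bH$ is multiplicity-free for every linearized $\bH$.
\item The antipode of $\bK^*\x\bH$ is multiplicity-free for every linearized $\bH$.
\item The antipode of $\bK^*\x\bG$ is multiplicity-free.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\bK$ is commutation-free, then so is $\bK\x\bH$. Thus (1) implies (2) by Proposition~\ref{prop:free}.

The operator $T_\cA$ on $\bK^*$ is the transpose of $T_\cA$ on $\bK$. Consequently the sum
\begin{equation}\label{transpose}
\sum_{\cA:\ T_\cA k=k',\ T_\cA h=h'}(-1)^{|\cA|}
\end{equation}
is both the coefficient of $k'\otimes h'$ in $\anti(k\otimes h)$ and the coefficient of $k^*\otimes h'$ in $\anti((k')^*\otimes h)$. So (2) and (3) are equivalent, and (4) is a special case of (3).

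Finally, suppose that $ab=ba$, with $a$ and $b$ on disjoint nonempty sets $S$ and $T$. Take $k=k'=ab$. Let $h$ be the complete graph on $S\cup T$, and let $h'$ be the disjoint union of the complete graphs on $S$ and on $T$. Then $T_\cA h=h'$ exactly when $\cA$ is $S|T$ or $T|S$. Both of these fix $k$, so \eqref{transpose} equals $2$ and (4) fails.
\end{proof}

\begin{remark}
Equation \eqref{transpose} shows that the bound on the coefficients in $\OGP^+$ can also be deduced from \cite{BB}. This deduction is not available for a general Hopf class, whose Hopf monoid need not lie in a Hadamard product of Hopf monoids of this kind.
\end{remark}

Let $\mathbf\Sigma$ be the Hopf monoid of set compositions under concatenation and restriction. Question~5 of \cite[\S9]{CMS} asks whether linear orders can be replaced by set compositions so that the antipode is local at the corresponding face.

\begin{corollary}
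The antipode of $\mathbf\Sigma^*\x\GP^+$ is multiplicity-free. If $\cB$ is a set composition with $T_\cB\pp\neq0$, then every polyhedron occurring in $\anti(\cB^*\otimes\pp)$ is a face of $\pp$ containing the face $T_\cB\pp$.
\end{corollary}

\begin{proof}
The Hopf monoid $\mathbf\Sigma$ is commutation-free. If $T_\cA\cB'=\cB$ in $\mathbf\Sigma$, then $\cA$ coarsens $\cB$, so $T_\cA\pp\supseteq T_\cB\pp$. Both assertions now follow from Theorem~\ref{thm:Hadamard} and \eqref{transpose}.
\end{proof}

\section{Simplicial arrangements}\label{sec:arr}

Let $V$ be a finite-dimensional real vector space, and let $\Ar$ be an essential simplicial arrangement in $V^*$. An \defterm{$\Ar$-polytope} is a polytope $\pp\subset V$ whose normal fan coarsens the fan of $\Ar$. For a relatively open face $F$ of $\Ar$, let $\pp_F$ be the face of $\pp$ that the functionals in $F$ maximize. For a chamber $D$, let $FD$ be the chamber entered by moving from $F$ slightly toward $D$. Following the form of Takeuchi's formula for arrangements \cite[Ch.~12]{AM20}, we define, for each chamber $C$,
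\begin{equation}\label{arr-antipode}
\anti(C\otimes\pp)=\sum_F(-1)^{\dim F}\sum_{D:\ FD=C}D\otimes\pp_F.
\end{equation}
For the essentialized braid arrangement, this is the antipode of ordered generalized permutohedra up to an overall sign. Let $m(\Ar)$ be the largest absolute value of a coefficient in \eqref{arr-antipode}, over all $C$ and $\pp$.

\subsection{Supports of roots}
A \defterm{root} is a nonzero vector $\beta\in V$ with $\beta^\perp\in\Ar$. Fix a chamber $C$. The inward normals to its walls form a basis $\{\alpha_s:s\in S\}$ of $V$, the \defterm{simple roots}. Each root that is positive on $C$ is a nonnegative combination of simple roots. The \defterm{support} of a root is the set of indices of its nonzero coefficients.

The \defterm{Coxeter graph} $G_C$ has vertex set $S$, with $s$ adjacent to $t$ when $\{s,t\}$ is the support of a root. This is the graph of Cuntz and M\"ucksch \cite{CM} without its edge labels. For a Coxeter arrangement it is the usual Coxeter graph. We use the following facts from \cite[\S2.2]{CM}.
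\begin{enumerate}
\item[(S1)] Localizations of $\Ar$ are simplicial, after essentialization.
\item[(S2)] Let $C'$ be the chamber across the wall $s$ of $C$. Its simple roots are $\alpha'_s=-\alpha_s$ and $\alpha'_t=\alpha_t+c_t\alpha_s$ for $t\neq s$. Here $c_t\geq0$, and $c_t>0$ if and only if $t$ is adjacent to $s$.
\item[(S3)] In this situation, if $t\neq s$ is not adjacent to $s$, then $t$ has the same neighbors in $G_C$ and in $G_{C'}$.
\end{enumerate}

\begin{lemma}\label{lem:support}
The support of every root is connected in $G_C$. The vertex set of every induced path in $G_C$ is the support of a root.
\end{lemma}

\begin{proof}
Suppose that $\supp\beta=J_1\sqcup J_2$, where both parts are nonempty and no edge joins them. By (S1), we may localize and assume that $S=J_1\sqcup J_2$. Let $V_i$ be the span of the simple roots indexed by $J_i$. By (S2) and (S3), crossing a wall preserves both spans and creates no edge between $J_1$ and $J_2$. Any two chambers are connected by wall crossings, and every hyperplane is a wall of some chamber. So $\beta\in V_1\cup V_2$, a contradiction.

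For an induced path $s_1,\dots,s_k$, we use induction on $k$, for all chambers at once. The case $k=1$ is clear. Otherwise, let $C'$ be the chamber across the wall $s_1$. By (S3), the vertices $s_3,\dots,s_k$ keep their neighbors, so $s_2,\dots,s_k$ is an induced path in $G_{C'}$. By induction, there is a root $\sum_{i\geq2}b_i\alpha'_{s_i}$ with all $b_i>0$. By (S2), it equals $b_2c_{s_2}\alpha_{s_1}+\sum_{i\geq2}b_i\alpha_{s_i}$, whose support is $\{s_1,\dots,s_k\}$.
\end{proof}

\subsection{The coefficients}
For $J_0\subseteq S$ and a family $\EE$ of subsets of $S$, put
\[e(J_0,\EE)=\sum_J(-1)^{|J|},\]
where $J$ ranges over the sets with $J_0\subseteq J\subseteq S$ that contain no member of $\EE$.

\begin{lemma}\label{lem:coeff}
Every nonzero coefficient of $\anti(C\otimes\pp)$ has the form $\pm e(J_0,\EE)$, where $\EE$ is a family of supports of roots. Conversely, for every such family, one of $\pm e(\emptyset,\EE)$ is a coefficient for some $\pp$.
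\end{lemma}

\begin{proof}
For $J\subseteq S$, let $F_J$ be the face of $C$ on which precisely the simple roots indexed by $J$ vanish. It has dimension $|S|-|J|$, and it lies in $\beta^\perp$ if and only if $\supp\beta\subseteq J$. We have $FD=C$ if and only if $F$ is a face of $C$ lying on no hyperplane that separates $C$ from $D$.

Let $v=\pp_C$. The edges of $\pp$ at $v$ have directions $-\beta$, for $\beta$ in some set $R$ of positive roots. The face $\pp_{F_J}$ contains $v$, and its edges at $v$ are those with $\supp\beta\subseteq J$. So only faces $\qq$ containing $v$ occur. For such a face, let $R_\qq\subseteq R$ index its edges at $v$. Let $J_0$ be the union of the supports of the roots in $R_\qq$. Let $\EE$ consist of the supports of the roots in $R\sm R_\qq$ and of the roots whose hyperplanes separate $C$ from $D$. Then the coefficient of $D\otimes\qq$ is $(-1)^{|S|}e(J_0,\EE)$.

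Conversely, choose a set $R$ of positive roots whose supports are the members of $\EE$. Take the zonotope $\pp=\sum_{\beta\in R}[0,-\beta]$, with $D=C$ and $\qq=\{0\}$.
\end{proof}

\begin{lemma}\label{lem:intervals}
If $S$ has a linear order in which every member of $\EE$ is an interval, possibly empty, then $|e(J_0,\EE)|\leq1$.
\end{lemma}

\begin{proof}
Identify $S$ with $[n-1]$, and let $P=\{0,\dots,n\}\sm J_0$. Let $\GG$ consist of the $P$-intervals $(a,b]$ such that $\{a+1,\dots,b-1\}$ contains no member of $\EE$. This family is hereditary. The sets $J$ counted by $e(J_0,\EE)$ are exactly the sets $S\sm\sep(\cA)$ for tilings $\cA$. Hence $e(J_0,\EE)=(-1)^nc(\GG)$, and Lemma~\ref{lem:tiling} applies.
\end{proof}

\begin{theorem}\label{thm:arr}
Let $\Ar$ be an essential simplicial arrangement.
\begin{enumerate}
\item We have $m(\Ar)=1$ if and only if every graph $G_C$ is a disjoint union of paths.
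\item If $\Ar$ is the arrangement of a finite Coxeter group with $d$ irreducible components of type $D_n$ ($n\geq4$) or $E_n$, then $m(\Ar)=2^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We always have $m(\Ar)\geq1$, by Lemma~\ref{lem:coeff} with $\EE$ the family of singletons. If $G_C$ is a disjoint union of paths, list its vertices one path after another. Connected sets are then intervals, so Lemmas~\ref{lem:support}, \ref{lem:coeff} and~\ref{lem:intervals} bound the coefficients of $\anti(C\otimes\pp)$ by $1$.

Otherwise, $G_C$ has an induced subgraph, on a vertex set $K$, that is a cycle or a claw $K_{1,3}$. Let $\EE$ contain the singletons outside $K$, which forces $J\subseteq K$, together with the following sets.
\begin{itemize}
\item For a cycle of length $k\geq3$, take the $k$ sets $K\sm\{s\}$. The sets $J$ counted are those with $|J|\leq k-2$, so $e(\emptyset,\EE)=(-1)^k(k-1)$.
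\item For a claw, take the three sets consisting of the center and two leaves. The sets $J$ omitting the center contribute $0$, and those containing it contribute $-1+3$. So $e(\emptyset,\EE)=2$.
\end{itemize}
Every member of $\EE$ is the vertex set of an induced path. By Lemmas~\ref{lem:support} and~\ref{lem:coeff}, $m(\Ar)\geq2$.

(2) Every $G_C$ is the Coxeter graph of the group. Its components are paths, except for the $d$ components of type $D$ or $E$. For the lower bound, choose a claw in each of these. Let $\EE$ consist of the three sets just described for each claw, together with the singletons outside the claws. The sum factors over the claws, giving $e(\emptyset,\EE)=2^d$.

For the upper bound, choose in each of the $d$ components a leaf adjacent to the branch vertex, and let $\Lambda$ be the set of these leaves. Then $G_C-\Lambda$ is a disjoint union of paths. Let $\EE$ be any family of supports, and divide the sum $e(J_0,\EE)$ into at most $2^d$ parts according to the value $\Lambda'$ of $J\cap\Lambda$. Up to sign, each nonempty part equals
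\[e\bigl(J_0\sm\Lambda,\ \{E\sm\Lambda:\ E\in\EE,\ E\cap\Lambda\subseteq\Lambda'\}\bigr),\]
computed on the ground set $S\sm\Lambda$. Deleting leaves of $G_C$ from a connected set leaves it connected or empty. So each part has absolute value at most $1$ by Lemma~\ref{lem:intervals}, and $m(\Ar)\leq2^d$ by Lemma~\ref{lem:coeff}.
\end{proof}

\section{Open questions}\label{sec:open}
\begin{enumerate}
\item Formula \eqref{arr-antipode} makes sense for every central real arrangement. Which non-simplicial arrangements have $m(\Ar)=1$? Our argument does not decide this, since it relies on the faces of a chamber forming a Boolean lattice.

\item What is $m(\Ar)$ for a simplicial arrangement that is not a Coxeter arrangement? Theorem~\ref{thm:arr} determines only whether it equals $1$.

\item Passing to isomorphism classes turns the Hopf monoid of a Hopf class into a Hopf algebra. Formula \eqref{main-formula} still computes the antipode there, but distinct terms may become equal. Is there a cancellation-free formula in this setting?
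\end{enumerate}

\end{document}
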